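\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{art}[thm]{}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\ML}{\overline{L}}
\newcommand{\XS}{X_\Sigma}
\newcommand{\an}{\mathrm{an}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\metr}{\|\cdot\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\vol}{vol}
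\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Local Heights of Toric Varieties from Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Burgos--Philippon--Sombra and Gubler--Hertel for the toric local height of a proper normal toric variety. It covers all semipositive toric metrics over an arbitrary non-archimedean field. Local heights and mixed volumes are both symmetric in their arguments, and we show that this reduces their comparison to translates of canonical metrics. The same symmetry proves that semipositive toric metrics are given by concave functions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Heights play the role of degrees in arithmetic geometry, and they decompose into local heights, one for each place of the ground field. Like degrees, they can be computed for toric varieties by convex geometry. The degree is the volume of a polytope, and the local height is the integral of a concave function over this polytope.

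Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. Any other non-archimedean field is reduced to this case by base change. Let $\XS$ be the $n$-dimensional toric variety over $K$ of a complete fan $\Sigma$ in $N_\RR$. We consider a toric line bundle $L$ with toric section $s$, given by the support function $\Psi$ of a lattice polytope $\Delta$ in the dual space $M_\RR$. A metric on $L$ is toric if $\log\|s\|=\psi\circ\trop$ on the dense torus for a function $\psi$ on $N_\RR$. Its roof function is
\[
\vartheta(m)=\psi^\vee(m):=\inf_{u\in N_\RR}\bigl(\la m,u\ra-\psi(u)\bigr),\qquad m\in\Delta .
\]

\begin{thma}\label{thmA}
The maps $\metr\mapsto\psi\mapsto\vartheta$ are bijections between semipositive toric metrics on $L$, concave functions $\psi$ on $N_\RR$ with $\psi-\Psi$ bounded, and continuous concave functions on $\Delta$.
\end{thma}

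The choice $\psi=\Psi$ gives the canonical metric. The toric local height $\lambda^\tor_{\ML}(\XS)$ is the local height for $\ML=(L,\metr)$ minus the local height for the canonical metric. The main result is the following formula.

\begin{thma}\label{thmB}
For every semipositive toric metric on $L$, we have
\[
\lambda^\tor_{\ML}(\XS)=(n+1)!\int_\Delta\vartheta\;d\vol_M .
\]
\end{thma}

Burgos Gil, Philippon and Sombra proved both theorems for discrete and for archimedean absolute values \cite[Theorems 4.8.1 and 5.1.6]{BPS}, after Philippon and Sombra had treated monomial embeddings by means of Chow weights \cite{PS}. The statements above are due to Gubler and Hertel \cite[Theorems 2 and 3]{GH}. Their proof extends the induction formula of Chambert-Loir and Thuillier \cite{CT} to arbitrary valuations, develops Cartier divisors on toric schemes over a non-noetherian valuation ring, and concludes by induction over the facets of $\Delta$. The concavity of $\psi$ is obtained there from the semipositivity criteria of \cite{GK}, semistable reduction of curves and a slope formula on skeletons.

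Later work offers other routes. Since the monomials are orthogonal for the supremum norm of a toric metric, the formula can be derived from the local Hilbert--Samuel theorem of \cite[Theorem 9.15]{BE} and \cite[Theorem 4.6]{BGM}, which then carries the difficulty. One may also start from a comparison of real and non-archimedean Monge--Amp\`ere measures, proved with polyhedral subdivisions of formal models in \cite{Vil} and with forms and currents on Berkovich spaces in \cite{BGJK} (see also \cite{Lin}). For extensions of the height formula to singular metrics and compactified divisors, see \cite{Per} and \cite{Ott}.

The proof given here needs none of these tools. It uses the formal properties of local heights listed in Section \ref{sec:heights}, and the only model on which we compute is the toric variety itself, taken over the valuation ring.

The idea is as follows. For piecewise affine $\psi_0,\dots,\psi_n$, we compare the mixed toric local height with the mixed volume of the regions under the roof functions. Both are symmetric, and both vary with one argument by integration against a measure attached to the other $n$ arguments. The two measures visibly agree if those $n$ arguments are canonical up to a common translation. In general, it is enough to test the measures against hinges, which are minima of a constant and an affine function. By symmetry, a hinge used as a test function becomes one of the arguments defining the measure. So we may argue by descending induction on the number of hinges. This is the exchange lemma in \S\,\ref{sec:exchange}. A single use of symmetry gives the concavity of $\psi$ in \S\,\ref{sec:concave}, and the theorems follow in \S\,\ref{sec:formula}. The convex geometry is in Appendix \ref{app}. The induction formula and the results on global heights in \cite{GH} are neither used nor reproved.

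Several ingredients are borrowed. Using symmetry as an integration by parts is standard, see for instance \cite{CT}. Detecting a measure by its projections to lines is the device of Cram\'er and Wold \cite{CW}. Milman and Schneider \cite{MS} characterize mixed volumes by functional properties, including their behaviour on segments, and hinges play the role of segments here. The link between roof functions and mixed volumes goes back to \cite{PS}. To our knowledge, the exchange lemma and the resulting proof are new.

\subsection*{Terminology}
The field $K$ is as above, with valuation ring $K^\circ$, residue field $\tilde K$ and value group $\Gamma=-\log|K^\times|$. Note that $\Gamma$ is a dense $\QQ$-subspace of $\RR$. Varieties are integral, $X^\an$ is the Berkovich space of $X$, and metrics are continuous.

We fix dual lattices $M$ and $N$ of rank $n$ and put $N_\Gamma=N\otimes\Gamma\subset N_\RR$. The Haar measure $\vol_M$ gives $M$ covolume one. Mixed volumes in $M_\RR$ are normalized by $\MV(\Delta,\dots,\Delta)=n!\vol_M(\Delta)$, and likewise in $M_\RR\times\RR$ with the lattice $M\times\ZZ$ and the factor $(n+1)!$. For a polytope $\Delta\subset M_\RR$, we set $\Psi_\Delta(u)=\min_{m\in\Delta}\la m,u\ra$. We assume $n\geq1$, since for $n=0$ Theorem \ref{thmA} is trivial and both sides in Theorem \ref{thmB} equal $-\psi(0)$.

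\section{Local heights}\label{sec:heights}

In this section, we state the general facts on which the proof relies. They are part of the construction of local heights and Chambert-Loir measures. Let $X$ be a proper variety of dimension $n$ over $K$.

\subsection{Semipositive metrics, local heights and measures}

\begin{art}\label{semipositive}
A line bundle on an admissible formal $K^\circ$-model of $X$ defines a \emph{formal metric} on its generic fiber, for which local frames of the model have norm one. The formal metric is \emph{semipositive} if the line bundle is nef on the special fiber. The basic example is the standard metric $\|x_j\|=|x_j|/\max_i|x_i|$ on $\OO_{\PP^r}(1)$. A general metric is \emph{semipositive} if it is a uniform limit of roots of semipositive formal metrics. Both classes of semipositive metrics are stable under tensor product and pull-back.
\end{art}

\begin{art}\label{facts}
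Let $\ML_0,\dots,\ML_n$ be line bundles on $X$ with semipositive metrics. Let $s_0,\dots,s_n$ be non-zero meromorphic sections such that the supports of their divisors have no common point. Then we have a real number $\lambda_{(\ML_0,s_0),\dots,(\ML_n,s_n)}(X)$, the \emph{local height}, and the \emph{Chambert-Loir measure} $c_1(\ML_1)\wedge\dots\wedge c_1(\ML_n)$ on $X^\an$. The following properties can be found in \cite[\S\,3]{GuTrop}; see also \cite[Theorem 10.6]{GuPisa} and \cite[\S\,2]{Cha}.
\begin{itemize}
\item[(i)] The local height is symmetric and multilinear in the pairs $(\ML_i,s_i)$. It is invariant under pull-back by a proper birational morphism.
\item[(ii)] The measure is positive of total mass $\deg_{L_1,\dots,L_n}(X)$ and depends only on the isometry classes of the $\ML_i$. For a proper birational morphism $X'\to X$, it is the push-forward of the measure of the pulled back line bundles.
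\item[(iii)] If the metric $\metr$ of $\ML_0$ is replaced by a semipositive metric $\metr'$, then the old local height minus the new one equals
\[
\int_{X^\an}\log\bigl(\metr'/\metr\bigr)\;c_1(\ML_1)\wedge\dots\wedge c_1(\ML_n).
\]
\item[(iv)] If the metrics of $\ML_1,\dots,\ML_n$ are formal, then they can be defined on a common model with reduced special fiber. For any such model, the measure is supported in the finitely many points $\xi_V$. Here $V$ runs through the irreducible components of the special fiber, and $\xi_V$ is the unique point of $X^\an$ reducing to the generic point of $V$.
\end{itemize}
The residue field of the valued field $\mathscr H(\xi_V)$ contains $\tilde K(V)$, which has transcendence degree $n$ over $\tilde K$. Hence $\xi_V$ does not lie on a subvariety of smaller dimension.
\end{art}

\section{Toric metrics and their local heights}

We first express the facts above in terms of functions on $N_\RR$ and compute the measure of translated canonical metrics. The two theorems are then deduced from this special case by symmetry.

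\subsection{Toric metrics}

\begin{art}
Let $\Sigma$ be a complete fan in $N_\RR$ and let $\TT=\spec K[M]$ be the dense torus of $\XS$. A toric line bundle with toric section $(L,s)$ corresponds to a function $\Psi$ on $N_\RR$ which is given on each cone $\sigma\in\Sigma$ by some $m_\sigma\in M$. The divisor of $s$ has the equation $\chi^{-m_\sigma}$ on the chart of $\sigma$.

If $L$ has a semipositive metric, then $L$ is nef, by \ref{facts}(ii) applied to curves. This means that $\Psi=\Psi_\Delta$ for a lattice polytope $\Delta$, of any dimension. In this case, the $\chi^ms$ with $m\in\Delta\cap M$ are global sections, and those belonging to the vertices generate $L$ \cite[Theorems 6.1.7 and 6.3.12]{CLS}. For $n$ such line bundles, we have
\begin{equation}\label{degree}
\deg_{L_1,\dots,L_n}(\XS)=\MV(\Delta_1,\dots,\Delta_n)
\end{equation}
by \cite[\S\,5.4]{Fu}.
\end{art}

\begin{art}
The map $\trop\colon\TT^\an\to N_\RR$ is defined by $\la m,\trop(p)\ra=-\log|\chi^m(p)|$. It maps $\TT(K)$ onto $N_\Gamma$, and the Gauss norms $\sum a_m\chi^m\mapsto\max|a_m|e^{-\la m,u\ra}$ form a continuous section. Hence the function $\psi$ of a toric metric, given by $\log\|s\|=\psi\circ\trop$, is continuous. It determines the metric, as $\TT^\an$ is dense in $\XS^\an$.
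\end{art}

\begin{ex}\label{tropical}
A \emph{tropical polynomial} is a function
\begin{equation}\label{eq:tropical}
\psi(u)=\min_{m\in A}\bigl(\la m,u\ra-c_m\bigr)
\end{equation}
with $A\subset M$ finite and non-empty and with $c_m\in\Gamma$. We write $\Pos$ for the set of tropical polynomials which have such a representation with all $c_m\geq0$.

Let $\Delta=\conv(A)$, let $\Sigma$ be any complete fan on whose cones $\Psi_\Delta$ is linear, and let $(L,s)$ correspond to $\Psi_\Delta$. Choose $a_m\in K^\times$ with $\log|a_m|=c_m$. The sections $a_m\chi^ms$, $m\in A$, define a morphism from $\XS$ to a projective space. The pull-back of the standard metric satisfies $\|s\|=1/\max_{m\in A}|a_m\chi^m|$. It is therefore a semipositive formal toric metric with function $\psi$. If all $c_m$ are zero, then $\psi=\Psi_\Delta$ and we get the \emph{canonical metric}.
\end{ex}

\begin{art}
We call a function $\psi$ on $N_\RR$ \emph{semipositive} if it belongs to a semipositive toric metric on some $(\XS,L,s)$. Comparing with the canonical metric on the compact space $\XS^\an$, we see that $\psi-\Psi_\Delta$ is bounded. So $\psi$ determines $\Delta$, which we denote by $\Delta_\psi$. Pull-back to a refinement of $\Sigma$ does not change $\psi$. Thus finitely many semipositive functions $\psi_0,\dots,\psi_n$ always come from metrized line bundles $\ML_0,\dots,\ML_n$ on a common $\XS$. Their \emph{toric local height} is
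\[
\lambda(\psi_0,\dots,\psi_n):=\lambda_{(\ML_0,s_0),\dots,(\ML_n,s_n)}(X')-\lambda_{(\ML_0^\can,s_0),\dots,(\ML_n^\can,s_n)}(X').
\]
Here the line bundles are pulled back by a birational morphism $X'\to\XS$ with $X'$ projective, and the $s_i$ are any sections as in \ref{facts}. Changing one metric at a time and using \ref{facts}(i)--(iii), we see that this does not depend on $X'$, the $s_i$ or $\Sigma$. By definition, $\lambda^\tor_{\ML}(\XS)=\lambda(\psi,\dots,\psi)$.

The function $\lambda$ is symmetric and additive in each argument. For a tuple $T=(\psi_1,\dots,\psi_n)$, we abbreviate
\[
c_1(T):=c_1(\ML_1)\wedge\dots\wedge c_1(\ML_n),\qquad \deg(T):=\MV(\Delta_{\psi_1},\dots,\Delta_{\psi_n}).
\]
By \eqref{degree}, the positive measure $c_1(T)$ has total mass $\deg(T)$. If $\psi$ and $\psi'$ are semipositive with $\Delta_\psi=\Delta_{\psi'}$, then $(\psi'-\psi)\circ\trop$ extends continuously to $\XS^\an$. We denote the extension by $\psi'-\psi$. Then \ref{facts}(iii) reads
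\begin{equation}\label{change}
\lambda(\psi,T)-\lambda(\psi',T)=\int(\psi'-\psi)\,c_1(T).
\end{equation}
\end{art}

\begin{defn}
A point $u\in N_\Gamma$ is an \emph{apex} of $\psi$ if $\psi(x)=\Psi_\Delta(x-u)-c$ for a lattice polytope $\Delta$ and some $c\in\Gamma$.
\end{defn}

For given $\Delta$ and $u$, such a function is a tropical polynomial with polytope $\Delta$, and it lies in $\Pos$ if $c$ is large. The apex need not be unique.

\begin{lemma}\label{apex}
If the entries of $T$ have a common apex $u$, then $c_1(T)=\deg(T)\,\delta_\xi$ for a point $\xi\in\TT^\an$ with $\trop(\xi)=u$.
\end{lemma}

\begin{proof}
Translation by a point of $\TT(K)$ over $u$ is an automorphism of $\XS$ which preserves every toric divisor, and it pulls $\psi$ back to $\psi(\,\cdot+u)$. Adding an element of $\Gamma$ to $\psi$ does not change the isometry class. So we may assume that $u=0$ and that the metrics are canonical.

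The charts $\spec K^\circ[\sigma^\vee\cap M]$ glue to a flat proper model of $\XS$, the base change of the toric variety over $\ZZ$. The equations $\chi^{-m_\sigma}$ extend each toric divisor to this model. A point $p\in\TT^\an$ reduces into the chart of $\sigma$ if and only if $\trop(p)\in\sigma$, and then $\log|\chi^{-m_\sigma}(p)|=\Psi(\trop(p))$. So the model induces the canonical metrics. Its special fiber is the toric variety of $\Sigma$ over $\tilde K$, which is integral. By \ref{facts}(iv), the measure is supported in one point $\xi\in\TT^\an$. This point reduces into the chart of $\sigma=\{0\}$, and hence $\trop(\xi)=0$.
\end{proof}

\subsection{Semipositivity and concavity}\label{sec:concave}

The identity \eqref{jensen} below is a form of the Poisson--Jensen formula. We obtain it by evaluating one alternating sum of local heights in two ways.

\begin{prop}\label{concave}
Every semipositive function $\psi$ is concave.
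\end{prop}

\begin{proof}
Let $u\in N_\Gamma$ and let $v\in N$ be primitive. Choose a basis $m_1,\dots,m_n$ of $M$ with $\la m_1,v\ra=1$ and $\la m_i,v\ra=0$ for $i\geq2$. Put $\Psi=\Psi_{\Delta_\psi}$. For $t\in\Gamma_{\geq0}$, consider the tropical polynomials
\[
\phi(x)=\Psi(x-u),\quad h_t(x)=\min\bigl(t,\la m_1,x-u\ra\bigr),\quad r_i(x)=\min\bigl(0,\la m_i,x-u\ra\bigr),
\]
and let $R=(r_2,\dots,r_n)$. The tuple $(\phi,R)$ has the common apex $u$. The tuple $(h_t,R)$ has the common apex $u+tv$, and its degree is one. We evaluate
\[
\lambda(h_0,\psi,R)-\lambda(h_t,\psi,R)-\lambda(h_0,\phi,R)+\lambda(h_t,\phi,R)
\]
with \eqref{change} and Lemma \ref{apex}. Varying the second argument, we get $(\phi-\psi)(u)-(\phi-\psi)(u+tv)$. Varying the first, we get the integral of $h_t-h_0$ against $c_1(\psi,R)-c_1(\phi,R)$. The second measure contributes nothing, as $h_t(u)=h_0(u)$. Therefore
\begin{equation}\label{jensen}
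\psi(u+tv)=\psi(u)+t\,\Psi(v)+\int(h_t-h_0)\,c_1(\psi,R).
\end{equation}
We have $2(h_{t/2}-h_0)\geq h_t-h_0$ on $N_\RR$, and hence on $\XS^\an$ by continuity. Since $c_1(\psi,R)$ is positive, we conclude that
\[
2\psi(u+\tfrac t2v)\geq\psi(u)+\psi(u+tv).
\]
For a fixed non-zero $\gamma\in\Gamma$, every pair of points in the dense set $\gamma N_\QQ$ has the form $(u,u+tv)$. So the continuous function $\psi$ is midpoint concave, and thus concave.
\end{proof}

\subsection{The exchange lemma}\label{sec:exchange}

The next lemma is the main step. It will be applied to the difference of a local height and a mixed volume.

\begin{lemma}[Exchange lemma]\label{exchange}
Let $D\colon\Pos^{n+1}\to\RR$ be symmetric. For each $T\in\Pos^n$, let $\omega_T$ be a signed measure on $N_\RR$ with finite support. Assume that
\begin{itemize}
\item[(a)] $D(\psi,T)-D(\psi',T)=\int(\psi'-\psi)\,d\omega_T$ whenever $\Delta_\psi=\Delta_{\psi'}$;
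\item[(b)] $\omega_T=0$ if the entries of $T$ have a common apex;
\item[(c)] $\omega_T=0$ if $\deg(T)=0$.
\end{itemize}
Then $\omega_T=0$ for all $T$. In particular, $D$ depends only on the polytopes of its arguments.
\end{lemma}

\begin{proof}
A \emph{hinge} of slope $m\in M\setminus\{0\}$ is a function
\[
h_{m,a,b}(x)=\min\bigl(-a,\la m,x\ra-b\bigr),\qquad a,b\in\Gamma_{\geq0}.
\]
It lies in $\Pos$, its polytope is the segment $[0,m]$, and every $u\in N_\Gamma$ with $\la m,u\ra=b-a$ is an apex.

Suppose that $\omega_T\neq0$ for some $T$. Choose such a $T$ with the largest possible number $k$ of hinges among its entries. By (c), we have $\deg(T)\neq0$, so the slopes of these $k$ hinges are linearly independent (see \ref{mixed}). Since $\Gamma$ is a $\QQ$-vector space, the hinges have a common apex $u\in N_\Gamma$. We replace each other entry of $T$ by an element of $\Pos$ with the same polytope and with apex $u$. The new tuple $T'$ satisfies $\omega_{T'}=0$ by (b).

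We claim that
\[
D(h,T)=D(h,T')\qquad\text{for every hinge }h.
\]
Indeed, let us pass from $(h,T)$ to $(h,T')$ by changing one entry at a time. At each step, the $n$ entries which stay fixed include $h$ and the $k$ hinges of $T$. Their measure is zero by maximality of $k$. By symmetry and (a), the step does not change $D$.

Since $\omega_{T'}=0$, property (a) shows that $D(h_{m,a,b},T')$ is independent of $a$ and $b$. By the claim, so is $D(h_{m,a,b},T)$. Using (a) again, we find that
\[
\int h_{m,a,b}\,d\omega_T=\sum_{x}\omega_T(\{x\})\min\bigl(-a,\la m,x\ra-b\bigr)
\]
is constant in $(a,b)\in\Gamma_{\geq0}^2$, where $x$ runs through the support of $\omega_T$. By continuity, the sum is constant on $\RR_{\geq0}^2$. Now choose $m$ such that the finitely many numbers $\la m,x\ra$ are distinct. The term of $x$ fails to be differentiable exactly on the line $b-a=\la m,x\ra$. These lines are pairwise disjoint and each meets $\RR_{>0}^2$. So the sum is not constant, a contradiction.
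\end{proof}

\subsection{The formula for the toric local height}\label{sec:formula}

For $\psi\in\Pos$, the region
\[
Q_\psi:=\{(m,t)\in\Delta_\psi\times\RR\mid 0\leq t\leq\psi^\vee(m)\}
\]
under the roof function is a polytope (see \ref{roof}). We set
\[
V(\psi_0,\dots,\psi_n):=\MV(Q_{\psi_0},\dots,Q_{\psi_n}).
\]

\begin{thm}\label{polyhedral}
We have $\lambda=V$ on $\Pos^{n+1}$. In particular, Theorem \ref{thmB} holds for $\psi\in\Pos$.
\end{thm}

\begin{proof}
Let $T\in\Pos^n$. By Example \ref{tropical} and \ref{facts}, the measure $c_1(T)$ is supported in finitely many points of $\TT^\an$, and its image $\mu_T$ in $N_\RR$ does not depend on the fan. It describes the variation of $\lambda$ by \eqref{change}. It is zero if $\deg(T)=0$, being positive of mass zero. It equals $\deg(T)\,\delta_u$ if the entries of $T$ have a common apex $u$, by Lemma \ref{apex}.

Proposition \ref{real} gives a measure $\nu_T$ with the same three properties for $V$. So the exchange lemma applies to $D=\lambda-V$ and $\omega_T=\mu_T-\nu_T$. To compute $D(\psi_0,\dots,\psi_n)$, we may therefore assume that each $\psi_i$ is the support function of its polytope. Then $\lambda$ vanishes by definition, and $V$ vanishes because all $Q_{\psi_i}$ lie in the hyperplane $M_\RR\times\{0\}$.
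\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{concave}, the function $\psi$ is concave. Subtracting $c\in\Gamma$ from $\psi$ adds $(n+1)!\,c\vol_M(\Delta)$ to both sides of the formula, by \eqref{change}. So we may assume $\vartheta\geq0$. Proposition \ref{approx} gives $\psi_k\in\Pos$ with polytope $k\Delta$ such that $\varepsilon_k:=\sup|\psi_k/k-\psi|$ tends to zero. We compare $\psi_k$ with $k\psi$ by applying \eqref{change} in each of the $n+1$ arguments, and obtain
\[
\bigl|k^{-n-1}\lambda(\psi_k,\dots,\psi_k)-\lambda(\psi,\dots,\psi)\bigr|\leq(n+1)!\vol_M(\Delta)\,\varepsilon_k .
\]
By Theorem \ref{polyhedral}, we have
\[
k^{-n-1}\lambda(\psi_k,\dots,\psi_k)=(n+1)!\int_\Delta k^{-1}\psi_k^\vee(km)\;d\vol_M(m).
\]
The integrand is $(\psi_k/k)^\vee(m)$, which differs from $\vartheta(m)$ by at most $\varepsilon_k$. The formula follows as $k\to\infty$.
\end{proof}

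\begin{proof}[Proof of Theorem \ref{thmA}]
The function $\psi$ of a semipositive toric metric is concave by Proposition \ref{concave}. We have seen that it determines the metric and that $\psi-\Psi$ is bounded. Conversely, let $\psi$ be concave with $\psi-\Psi$ bounded. After subtracting an element of $\Gamma$, we may assume $\psi^\vee\geq0$. By Example \ref{tropical}, the functions $\psi_k$ of Proposition \ref{approx} define semipositive formal metrics on $L^{\otimes k}$. Their $k$-th roots converge uniformly to a semipositive toric metric on $L$ with function $\psi$. The second bijection is Legendre duality (see \ref{legendre}).
\end{proof}

\numberwithin{thm}{section}
\appendix
\section{Convex geometry}\label{app}

We recall Legendre duality and the facet formula for mixed volumes, and we derive the two consequences used in \S\,\ref{sec:formula}.

\begin{art}\label{legendre}
Let $\Delta$ be a polytope and let $\psi$ be concave with $\psi-\Psi_\Delta$ bounded. The infimum defining $\vartheta=\psi^\vee$ is finite exactly on $\Delta$. The function $\vartheta$ is concave and upper semicontinuous, hence continuous on the polytope $\Delta$ \cite[Theorem 10.2]{Roc}. Biduality \cite[Theorem 12.2]{Roc} gives
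\begin{equation}\label{bidual}
\psi(u)=\min_{m\in\Delta}\bigl(\la m,u\ra-\vartheta(m)\bigr).
\end{equation}
Conversely, for any continuous concave $\vartheta$ on $\Delta$, this formula defines a concave function $\psi$ with $\psi-\Psi_\Delta$ bounded and with $\psi^\vee=\vartheta$.
\end{art}

The following approximation is standard (compare \cite[\S\,2.5]{BPS}).

\begin{prop}\label{approx}
In the situation of \ref{legendre}, assume that $\Delta$ is a lattice polytope and that $\vartheta\geq0$. Then there are $\psi_k\in\Pos$ with polytope $k\Delta$ such that $\psi_k/k\to\psi$ uniformly on $N_\RR$.
\end{prop}

\begin{proof}
Define $\psi_k$ by \eqref{eq:tropical} with $A=k\Delta\cap M$ and with $c_m\in\Gamma$ such that $0\leq c_m-k\vartheta(m/k)\leq1$. Then $\psi_k/k\geq\psi-1/k$.

For the upper bound, let $u\in N_\RR$ and let $y\in\Delta$ attain the minimum in \eqref{bidual}. Write $y=\sum t_iy_i$ as a convex combination of the vertices $y_1,\dots,y_r$ of $\Delta$. Then $ky$ lies in the lattice polytope
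\[
\textstyle\sum_i\lfloor kt_i\rfloor y_i+\bigl(k-\sum_i\lfloor kt_i\rfloor\bigr)\Delta\ \subset\ k\Delta,
\]
which has diameter at most $r\diam(\Delta)$. One of its vertices $m$ satisfies $\la m,u\ra\leq\la ky,u\ra$, and so
\[
\psi_k(u)/k\leq\la y,u\ra-\vartheta(m/k)=\psi(u)+\vartheta(y)-\vartheta(m/k).
\]
As $|y-m/k|\leq r\diam(\Delta)/k$, the claim follows from the uniform continuity of $\vartheta$.
\end{proof}

\begin{art}\label{mixed}
We use the following classical facts from \cite[\S\,5.1]{Sch}. The mixed volume is symmetric, non-negative and increasing in each argument. It is non-zero if and only if the polytopes contain segments, one in each, with linearly independent directions. For polytopes in the euclidean space $\RR^{n+1}$, we have the facet formula
\begin{equation}\label{facet}
\MV(Q_0,\dots,Q_n)=\sum_{|w|=1}\Bigl(\max_{q\in Q_0}\la q,w\ra\Bigr)\MV_{w^\perp}(Q_1^w,\dots,Q_n^w).
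\end{equation}
Here $Q^w$ is the face of $Q$ on which $\la\cdot,w\ra$ is maximal, and $\MV_{w^\perp}$ is the $n$-dimensional euclidean mixed volume of translates of the faces to $w^\perp$. This last factor is zero for all but finitely many $w$.
\end{art}

\begin{art}\label{roof}
Let $\psi\in\Pos$ be given by \eqref{eq:tropical} with all $c_m\geq0$. The convex hull of the points $(m,0)$ and $(m,c_m)$, $m\in A$, is the region between $\Delta_\psi\times\{0\}$ and the graph of a continuous concave function satisfying \eqref{bidual}. By \ref{legendre}, this function is $\psi^\vee$, so the convex hull is $Q_\psi$. The face $Q_\psi^{(-u,1)}$ projects onto the set $\partial\psi(u)\subset\Delta_\psi$ where the minimum in \eqref{bidual} is attained. For $T=(\psi_1,\dots,\psi_n)\in\Pos^n$, we put
\[
\nu_T:=\sum_{u\in N_\RR}\MV\bigl(\partial\psi_1(u),\dots,\partial\psi_n(u)\bigr)\,\delta_u .
\]
Up to normalization, this is the mixed real Monge--Amp\`ere measure of \cite{PR}.
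\end{art}

\begin{prop}\label{real}
The measure $\nu_T$ has finite support, and
\[
V(\psi,T)-V(\psi',T)=\int(\psi'-\psi)\,d\nu_T
\]
for $\psi,\psi'\in\Pos$ with $\Delta_\psi=\Delta_{\psi'}$. If $\deg(T)=0$, then $\nu_T=0$. If the entries of $T$ have a common apex $u_0$, then $\nu_T=\deg(T)\,\delta_{u_0}$.
\end{prop}

\begin{proof}
Identify $M$ and $N$ with $\ZZ^n$ by dual bases and apply \eqref{facet} to $V(\psi,T)$. If the last coordinate of $w$ is at most zero, then $\la\cdot,w\ra$ attains its maximum over $Q_\psi$ on $\Delta_\psi\times\{0\}$. These terms are the same for $\psi$ and $\psi'$. The other unit vectors are $w=(-u,1)/\rho$ with $u\in N_\RR$ and $\rho=(1+|u|^2)^{1/2}$. For them, the maximum is $-\psi(u)/\rho$, and the projection $w^\perp\to M_\RR$ divides volumes by $\rho$. Hence the mixed volume of the faces is $\rho\,\nu_T(\{u\})$, and the term of $w$ is $-\psi(u)\,\nu_T(\{u\})$. This proves that the support is finite and gives the formula.

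By monotonicity, we have $0\leq\nu_T(\{u\})\leq\deg(T)$, which settles the case $\deg(T)=0$. If $u_0$ is an apex of $\psi_i$, then $\psi_i^\vee-\la\cdot,u_0\ra$ is constant, so $\partial\psi_i(u)$ is the face of $\Delta_{\psi_i}$ on which $\la\cdot,u-u_0\ra$ is minimal. For $u=u_0$, this is the whole polytope. For $u\neq u_0$, all these faces are parallel to the hyperplane $(u-u_0)^\perp$, and their mixed volume is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
S.~Boucksom and D.~Eriksson.
Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry.
{\em Adv. Math.}, 378:107501, 2021.

\bibitem{BGM}
S.~Boucksom, W.~Gubler, and F.~Martin.
Non-Archimedean volumes of metrized nef line bundles.
arXiv:2011.06986, 2020.

\bibitem{BGJK}
J.I. Burgos~Gil, W.~Gubler, P.~Jell, and K.~K\"unnemann.
Pluripotential theory for tropical toric varieties and non-archimedean Monge--Amp\`ere equations.
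arXiv:2102.07392, 2021.

\bibitem{BPS}
J.I. Burgos~Gil, P.~Philippon, and M.~Sombra.
Arithmetic geometry of toric varieties. Metrics, measures and heights.
{\em Ast\'erisque}, 360, 2014.

\bibitem{Cha}
A.~Chambert-Loir.
Mesures et \'equidistribution sur les espaces de Berkovich.
{\em J. Reine Angew. Math.}, 595:215--235, 2006.

\bibitem{CT}
A.~Chambert-Loir and A.~Thuillier.
Mesures de Mahler et \'equidistribution logarithmique.
{\em Ann. Inst. Fourier}, 59(3):977--1014, 2009.

\bibitem{CLS}
D.A. Cox, J.B. Little, and H.K. Schenck.
{\em Toric Varieties}.
American Mathematical Society, 2011.

\bibitem{CW}
H.~Cram\'er and H.~Wold.
Some theorems on distribution functions.
{\em J. London Math. Soc.}, 11:290--294, 1936.

\bibitem{Fu}
W.~Fulton.
{\em Introduction to Toric Varieties}.
Princeton University Press, 1993.

\bibitem{GuPisa}
W.~Gubler.
Local and canonical heights of subvarieties.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2(4):711--760, 2003.

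\bibitem{GuTrop}
W.~Gubler.
Tropical varieties for non-archimedean analytic spaces.
{\em Invent. Math.}, 169(2):321--376, 2007.

\bibitem{GH}
W.~Gubler and J.~Hertel.
Local heights of toric varieties over non-archimedean fields.
arXiv:1512.06574, 2015.

\bibitem{GK}
W.~Gubler and K.~K\"unnemann.
Positivity properties of metrics and delta-forms.
arXiv:1509.09079, 2015.

\bibitem{Lin}
C.~Lin.
Non-archimedean Monge--Amp\`ere measures for toric metrics on subvarieties of toric varieties.
arXiv:2609.12969, 2026.

\bibitem{MS}
V.D. Milman and R.~Schneider.
Characterizing the mixed volume.
{\em Adv. Geom.}, 11:669--689, 2011.

\bibitem{Ott}
C.~Otte.
Local heights for nef toric compactified divisors.
arXiv:2610.31442, 2026.

\bibitem{PR}
M.~Passare and H.~Rullg{\aa}rd.
Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope.
{\em Duke Math. J.}, 121(3):481--507, 2004.

\bibitem{Per}
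G.Y. Peralta~Alvarez.
Heights on toric varieties for singular metrics: Local theory.
arXiv:2601.14167, 2026.

\bibitem{PS}
P.~Philippon and M.~Sombra.
Hauteur normalis\'ee des vari\'et\'es toriques projectives.
{\em J. Inst. Math. Jussieu}, 7(2):327--373, 2008.

\bibitem{Roc}
R.T. Rockafellar.
{\em Convex Analysis}.
Princeton University Press, 1970.

\bibitem{Sch}
R.~Schneider.
{\em Convex Bodies: The Brunn--Minkowski Theory}.
Second edition, Cambridge University Press, 2014.

\bibitem{Vil}
C.~Vilsmeier.
A comparison of the real and non-archimedean Monge--Amp\`ere operator.
arXiv:1912.06220, 2019.

\end{thebibliography}

\end{document}
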